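\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,cite,indentfirst}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{{\mathbf R}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\PP}{{\mathbf P}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\tg}{\tilde g}
\newcommand{\tl}{\tilde\lambda}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\begin{center}
{\LARGE\bf Open twistor instantons, 't Hooft diagrams\\[2mm]
and the loop amplituhedron}\\[6mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the holomorphic curves ending on real twistor space which Neitzke
and Vafa proposed as the origin of the 't Hooft expansion of $\N=4$
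Yang-Mills theory. We single out the curves obeying a positivity condition,
and prove that for any number of handles and boundaries their moduli are the
loop momenta of a 't Hooft diagram of the same topology. Each curve carries
a cubic diagram with spacelike propagators, from which it can be recovered.
In the planar case we find the moduli space exactly. For every multiplicity,
helicity and loop order it is the loop amplituhedron, less a locus of
codimension two on which a boundary shrinks to a point. We do not compute
the string measure on these spaces.
\end{abstract}

\section{Introduction}

Soon after Witten found that amplitudes of $\N=4$ Yang-Mills theory are
supported on holomorphic curves in twistor space \cite{W}, Neitzke and Vafa
\cite{NV} proposed that the curves should be open, with boundary on
$\R\PP^{3|4}$. An instanton with $h$ handles and $b$ boundaries was to
account for the 't Hooft diagrams of the same topology, which have
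$\ell=2h+b-1$ loops. For $q$ gluons of negative helicity its degree was to be
\begin{equation}\label{degree}
d=q+2h+b-2 .
\end{equation}
The evidence was that the topologies and the powers of $N$ match, and that
open curves give a real slice of the moduli space of closed ones.

This leaves two questions: i) A 't Hooft diagram has loop momenta and
propagators. Where are these in the instanton, especially when it has
handles? ii) What space do the open instantons form, and does it know about
the gauge theory?

Our answer is based on a positivity condition. We ask that the two spinors
$\lambda,\tl$ carried by the curve be real only on its boundary, with a
definite orientation. Such an instanton is also a spacelike surface of zero
mean curvature in momentum space $\R^{2,2}$. Each boundary without external
particles collapses to a point of this surface, and the point is the momentum
variable of an index loop. The maximum principle then becomes available, and
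it leads to three results.

First, in every topology the positive instantons with given external momenta
form a manifold of dimension $4\ell$, on which the loop momenta are local
coordinates (Theorem \ref{local}). Second, each of them carries a cubic
't Hooft diagram with spacelike propagators, and this diagram with its
momenta determines the instanton (Theorem \ref{diagram}). Third, take planar
instantons with external momenta in the tree amplituhedron. Then the loop
momenta identify the moduli space of positive instantons with $\ell+1$
boundaries with the $\ell$-loop amplituhedron, apart from a set of
codimension two where a boundary shrinks (Theorem \ref{planar}). The
inequalities defining the loop amplituhedron, and the planar case of
\eqref{degree}, are thus consequences of positivity on the worldsheet.

These are statements about moduli spaces. We do not derive a string measure,
and we do not address the S-duality and mirror conjectures of \cite{NV}.

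The paper is arranged as follows. We close this section with an account of
earlier work. Section 2 reviews open instantons and the amplituhedron, and
defines positivity. Section 3 shows that the moduli are loop momenta. Section
4 constructs the 't Hooft diagrams. Section 5 treats the planar case, and
Section 6 lists what remains open.

\subsection{Historical background}

An open string ending on real twistor space was introduced by Berkovits
\cite{B}. At tree level the curves are the solutions of polynomial equations,
and the amplitude is a sum over all complex solutions \cite{RSV}. In higher
genus, the annulus was studied in \cite{DG}, nodal curves were related to
leading singularities in \cite{BMS}, and the scattering equations were
written down in \cite{ACS}. The other conjectures of \cite{NV} were taken up
in \cite{AV,NOV}.

The amplituhedron \cite{AT,ATT} describes the planar integrand without a
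worldsheet. Galashin recast it in terms of polygons in $\R^{2,2}$ and their
plane projections, a language we adopt, and proved that the BCFW cells tile
it at all loops \cite{G1,G2}. He, Kuo and Zhang \cite{HKZ} conjectured that
positive curves of genus zero parametrize the tree amplituhedron. We need a
statement of this kind as a first step, and prove it on the way, but our
concern is with loops. We know of no earlier description of the loop
amplituhedron as a moduli space of curves.

Solutions of the tree scattering equations give extremal surfaces spanning
null polygons, an observation of McGreevy and Sever reviewed in \cite{GPV}.
That paper also shows that an ordered real solution exists when the diagonals
are spacelike. The work closest to ours is \cite{BNR}, where planar surfaces
of exactly our kind, bounded by a null quadrilateral and with any number of
conical points, arise as limits of particular dimer models. In codimension
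one, maximal graphs with prescribed singular points were studied in
\cite{KM}, and the singular points were used as coordinates on a moduli space
in \cite{FLS}. In higher codimension the Dirichlet problem with smooth
acausal boundary was solved in \cite{Li}.

\section{Brief review of open instantons and the amplituhedron}

We write a vector of $V=\R^{2,2}$ as a pair of complex numbers, or as a
matrix,
\begin{equation}
x=(u,v)=\begin{pmatrix}u&v\\ \bar v&\bar u\end{pmatrix},\qquad
x^2=\det x=|u|^2-|v|^2 .
\end{equation}
It is spacelike if $x^2>0$. The complexification $V_\C$ consists of all
$2\times2$ matrices. The dot product is extended bilinearly, and conjugation
and $\im$ refer to the real subspace $V$. A real spinor has the form
$(\zeta,\bar\zeta)$. The external momenta $p_i=\lambda_i\otimes\tl_i$,
$i=1,\dots,n$, are real, nonzero and null, and sum to zero. We take $n\ge4$.

\subsection{Open instantons}

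Let $\Sigma$ be a compact connected Riemann surface with $h$ handles, $b$
boundaries and $n$ marked boundary points $\sigma_i$. A boundary without
marked points will be called a \emph{hole}, and holes are labelled. The
double $\hat\Sigma$ has genus $\ell=2h+b-1$. Let $K$ be its canonical bundle
and $D=\sum\sigma_i$.

A holomorphic map $(\Sigma,\partial\Sigma)\to(\C\PP^3,\R\PP^3)$ is given by
real sections $(\lambda,\mu)$ of a real line bundle $\LL$ of degree $d$ on
$\hat\Sigma$. The wave function of particle $i$ sets
$\lambda(\sigma_i)=\lambda_i$ in some trivialization, and depends on $\mu$
through $\exp i[\mu(\sigma_i)\,\tl_i]$. Integrating over $\mu$ therefore
imposes
\begin{equation}\label{serre}
\sum_i f(\sigma_i)\tl_i=0\qquad\text{for all } f\in H^0(\LL).
\end{equation}
By Serre duality this says exactly that the $\tl_i$ are the residues of a
spinor-valued section $\tl$ of $K(D)\otimes\LL^{-1}$ \cite{Wp}. We take $\tl$
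real and count it among the data. It is convenient to keep only
$P=\lambda\otimes\tl$, so we make the following definition.

An \emph{instanton} is a marked surface $\Sigma$ together with a
$V_\C$-valued meromorphic 1-form $P$ on $\hat\Sigma$, real along
$\partial\Sigma$, whose only poles are simple poles at the $\sigma_i$ with
residues $p_i$, and which obeys
\begin{equation}\label{null}
P^2=0 .
\end{equation}
When $P$ has no zeros as a section of $K(D)\otimes V_\C$, one recovers
$\LL,\lambda,\tl$ by factoring it.

\subsection{Positivity and loop momenta}

By \eqref{null} we can write
\begin{equation}\label{weier}
P=\omega\begin{pmatrix}1&\tg\\ g&g\tg\end{pmatrix},
\end{equation}
where $g$ and $\tg$ are the ratios of the components of $\lambda$ and of
$\tl$. Reality means that along the boundary $|g|=|\tg|=1$ and
$g\tg\,\omega=\bar\omega$. We call the instanton \emph{positive} if $\omega$
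has no zeros on $\Sigma$, including its boundary, and
\begin{equation}
|g|<1,\qquad|\tg|<1\qquad\text{in the interior }\Sigma^\circ .
\end{equation}
Then $d=\deg g$. By the Hopf lemma, $1-|g|^2$ vanishes to exactly first order
on the boundary, and $\arg g$ has positive derivative along it. The same
holds for $\tg$. By the maximum principle an instanton is positive as soon as
$\omega$ has no zeros on $\Sigma$ and $g,\tg$ are not constant. So positivity
is an open condition.

For any instanton define, locally, a harmonic map $x=(u,v)$ to $V$ by
\begin{equation}\label{dx}
dx=-\frac1\pi\im P,\qquad\text{so that}\qquad \partial x=\frac{i}{2\pi}P .
\end{equation}
It is constant along the boundary except at $\sigma_i$, where it jumps by
$p_i$. The induced metric and the Jacobian of $u$ are
\begin{equation}\label{metric}
dx\cdot dx=\frac{(1-|g|^2)(1-|\tg|^2)}{4\pi^2}|\omega|^2,\qquad
|\partial u|^2-|\bar\partial u|^2=\frac{1-|g\tg|^2}{4\pi^2}|\omega|^2 .
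\end{equation}
For a positive instanton $x$ is thus a conformal spacelike immersion of
$\Sigma^\circ$, with zero mean curvature.

Draw on $\Sigma$ any 't Hooft diagram of the same topology, with legs ending
at the $\sigma_i$. Assign to each propagator the integral of $dx$ across its
ribbon, from boundary to boundary. Momentum is conserved at the vertices
because $dx$ is closed. These integrals amount to the class of $dx$ in
$H^1(\Sigma\setminus D,\partial\Sigma\setminus D;V)$, which we call the
\emph{loop momenta} of the instanton. For fixed $p_i$ they range over an
affine space modelled on $H^1(\Sigma,\partial\Sigma;V)\cong V^\ell$.

We call $\Sigma$ \emph{planar} if $h=0$ and $\sigma_1,\dots,\sigma_n$ lie in
this order on one oriented boundary. Then $x$ is single valued. We normalize
it to equal $x_i=p_1+\dots+p_i$ between $\sigma_i$ and $\sigma_{i+1}$. The
loop momenta are its values $y_1,\dots,y_\ell$ on the holes.

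\subsection{The amplituhedron}

Suppose that $(x_i-x_j)^2>0$ for all diagonals of the null polygon
$x_1,\dots,x_n$. If $x$ and $x'$ move along two edges, $(x-x')^2$ is affine in
each of them. Hence
\begin{equation}\label{achronal}
(x-x')^2\ge0\quad\text{on the polygon, with equality only on a common edge.}
\end{equation}
So $u$ projects the polygon onto the boundary of a simple plane polygon
$\Omega$. Let $\K$ be the set of such $p$ for which this boundary runs
counterclockwise. It is a manifold of dimension $3n-4$.

Let $\theta_i\in(0,2\pi)$ be the interior angle of $\Omega$ at $u(x_i)$.
Define $\theta_i'\in(-\pi,\pi]$ by $\arg(v(p_{i+1})/v(p_i))=\pi-\theta_i'$.
The inequality $p_i\cdot p_{i+1}>0$ reads $\cos\theta_i'>\cos\theta_i$.
Therefore $\alpha_i=\theta_i+\theta_i'$ and $\beta_i=\theta_i-\theta_i'$ lie
in $(0,2\pi)$. They are the angles by which $g=\bar v/u$ and $\tg=v/u$ advance
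from $p_i$ to $p_{i+1}$. Since $\sum\theta_i=(n-2)\pi$,
\begin{equation}\label{wind}
\sum\alpha_i=2\pi(k-1),\qquad\sum\beta_i=2\pi(n-k-1)
\end{equation}
for an integer $k$ with $2\le k\le n-2$. These are the winding conditions for
the tree amplituhedron with $k$ gluons of negative helicity \cite{ATT,G1}.

The \emph{$\ell$-loop amplituhedron} $\A_\ell(p)$ is the set of
$(y_1,\dots,y_\ell)\in V^\ell$ with\footnote{The last condition is the sign
flip rule of \cite{ATT}. Projecting the momentum twistors from the line of
$y$ gives the spinors $(x_i-y)\lambda_i$. They are represented by
$\bar\zeta u-\zeta\bar v$, where $(u,v)=x-y$ and $\lambda=(\zeta,\bar\zeta)$.
As $|v|<|u|$ all along the polygon, they turn through $(k-1)\pi+2\pi w$,
where $w$ is the winding number of $\partial\Omega$ about $u(y)$. The rule
asks for $(k+1)\pi$.}
\begin{equation}\label{ampl}
(y_a-x_i)^2>0,\qquad (y_a-y_{a'})^2>0\quad(a\ne a'),\qquad u(y_a)\in\Omega .
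\end{equation}
We write $\A_\ell$ for the union of these sets over $p\in\K$. It is open in
$\K\times V^\ell$.

\section{Loop momenta as instanton moduli}

In this section the topology is arbitrary, and so is the distribution of the
marked points among the boundaries. Fix both, and let $\M_{h,b}(p)$ be the
space of positive instantons with external momenta $p$.

\begin{theorem}\label{local}
If it is not empty, $\M_{h,b}(p)$ is a smooth manifold of dimension $4\ell$ on
which the loop momenta are local coordinates. A positive instanton persists
under every sufficiently small change of the external and loop momenta.
\end{theorem}

\begin{proof}
Let $\T$ be the Teichm\"uller space of the marked bordered surface. It has
real dimension $3\ell-3+n$. Given a point of $\T$, there is a unique real $P$
with prescribed residues and loop momenta, if we do not impose \eqref{null}.
Indeed, $\im$ maps the real holomorphic differentials to
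$H^1(\Sigma,\partial\Sigma;\R)$ injectively, by the maximum principle, and
both spaces have dimension $\ell$. Since $p_i^2=0$, the square $P^2$ is a real
section of $K^2(D)$. Such sections form a vector bundle of rank $3\ell-3+n$
over $\T$. By the implicit function theorem it is enough to show that, at a
positive instanton, the derivative of $P^2$ along $\T$ is injective.

Take a vector in its kernel. Represent it by complex structures $J_\epsilon$
which are independent of $\epsilon$ outside an interior disc. This is possible
because a nonzero holomorphic quadratic differential cannot vanish on a disc.
The loop momenta are fixed, so the variation of $dx$ is $d\xi$, where $\xi$ is
a single valued function vanishing on the boundary. In the interior split it
into tangent and normal parts,
\begin{equation}
\xi=dx(w)+\eta .
\end{equation}
The map $x_\epsilon$ is harmonic for $J_\epsilon$, and conformal up to
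$O(\epsilon^2)$. Its mean curvature is therefore $O(\epsilon^2)$, and $\eta$
obeys the Jacobi equation $\Delta^\perp\eta+\sum(A_{jj'}\cdot\eta)A_{jj'}=0$,
with $A$ the second fundamental form. The normal planes are negative
definite. Hence $\eta^2\le0$ and
\begin{equation}\label{super}
\tfrac12\Delta\,\eta^2=(\nabla^\perp\eta)^2-\sum(A_{jj'}\cdot\eta)^2\le0 .
\end{equation}

The metric degenerates on the boundary, so we must check how $\eta$ behaves
there. Take a coordinate $z$ centred at a boundary point, with $\Sigma$ given
by $\im z\ge0$. Write $x_z=iz^{-e}\nu(z)$, where $e=1$ at a marked point and
$e=0$ otherwise. The vector $\nu$ is holomorphic, null, nonzero, and real for
real $z$. By \eqref{metric}, $\nu\cdot\bar\nu$ is $(\im z)^2$ times a smooth
positive function. The variation $\dot P$ has no poles, so
$\xi=(\Xi(z)-\Xi(\bar z))/2i$ with $\Xi$ holomorphic. The kernel condition
$P\cdot\dot P=0$ says that $\nu\cdot\Xi'=0$. It follows that
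$\nu(z)\cdot(\Xi(z)-\Xi(z'))$ is divisible by $(z-z')^2$, so that
$\nu\cdot\xi$ is $(\im z)^2$ times a smooth function. Now
\begin{equation}
\overline{w^z}=\frac{\xi\cdot x_z}{x_z\cdot x_{\bar z}}
=i\bar z^{\,e}\,\frac{\nu\cdot\xi}{\nu\cdot\bar\nu}.
\end{equation}
Thus $w^z=z^ef$ with $f$ smooth, and $dx(w)=-2\im(f\nu)$ is smooth up to the
boundary. On the boundary $\eta=2(\im f)\,\nu$, which is null.

So $\eta^2$ is continuous on $\Sigma$, superharmonic by \eqref{super}, and
zero on the boundary. It is then nonnegative, which forces $\eta=0$. In turn
$\im f=0$ on the boundary. Therefore $w$ is a smooth vector field, tangent to
the boundary and zero at the marked points. To first order $J_\epsilon$ is the
conformal structure induced by $x_\epsilon$, so $\dot J$ is the Lie derivative
of $J$ along $w$. This is the zero tangent vector of $\T$.
\end{proof}

The proof shows that the equations \eqref{null} are independent at a positive
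instanton. The complex moduli space is thus smooth there, of complex dimension
$4\ell$, and $\M_{h,b}(p)$ is a real slice of half the dimension, as
anticipated in \cite{NV}.

\subsection{Every topology occurs}

Every bordered surface $\Sigma$ carries a positive instanton for suitable
external momenta. To see this, choose a meromorphic 1-form $\omega_1$ on
$\hat\Sigma$ with no zeros or poles on $\Sigma$. One exists because the
divisors of degree zero supported in $\hat\Sigma\setminus\Sigma$ give an open
subgroup of the Jacobian, hence all of it. Let $R$ be the meromorphic function
equal to $\bar\omega_1/\omega_1$ on the boundary. By a theorem of Ahlfors
\cite{Ah} there is a proper holomorphic map from $\Sigma$ to the unit disc
vanishing at any given interior point. Let $G_1$ be one such map, and let
$G_0$ be a product of such maps for which $G_0R$ has no poles on $\Sigma$.
Then for $m\ge4$
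\begin{equation}
\omega=\frac{\omega_1}{1-G_0G_1^m},\qquad g=G_1,\qquad \tg=-G_0G_1^{m-1}R
\end{equation}
obey the reality and positivity conditions. The marked points are the
solutions of $G_0G_1^m=1$, and every boundary carries some.

\section{Flat surfaces and 't Hooft diagrams}

We now show that a positive instanton selects 't Hooft diagrams of its own.
Blow up each marked point to an interval, called an \emph{edge}, by using
polar coordinates $z=re^{i\vartheta}$. The map $x$ extends smoothly, and runs
linearly through $p_i$ along the $i$-th edge. Next collapse each hole, and
each closed boundary arc between consecutive edges, to a point, called a
\emph{vertex}. Denote the resulting surface by $X$.

\begin{lemma}\label{flat}
For a positive instanton, $|du|^2$ makes $X$ a compact flat surface with
straight edges, and with cone points or corners at the vertices.
\end{lemma}

\begin{proof}
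By \eqref{metric}, $u$ is an oriented chart in the interior. Near a marked
point its Jacobian is a smooth positive multiple of
$\sin\vartheta\,dr\,d\vartheta$, so it is also a chart along the open edge.

Along a collapsed arc or circle, where $u=c$, write $u-c=\tau\phi$. Here
$\tau$ is a defining function of the arc, equal to $\vartheta$ or
$\pi-\vartheta$ near its ends, and $\phi$ is smooth. On the arc, $\phi$ is a
nonzero real multiple of $\omega/dz$, or of $z\omega/dz$ near an end. So
$\phi\neq0$, and by the reality condition
$\arg\phi=-\frac12\arg(g\tg)+\text{const}$, whose derivative along the arc is
nonzero. Hence $(\tau|\phi|,\arg\phi)$ are coordinates on a collar. They
identify a neighbourhood of the vertex with a flat sector or cone.
\end{proof}

Such a surface can be triangulated by straight segments, using precisely the
given vertices \cite{Sa}. The dual graph is a cubic 't Hooft diagram with $n$
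legs whose thickening is $\Sigma$. We say that the instanton \emph{carries}
this diagram, with the momenta assigned in Section 2.2.

For the rest of this section we assume that every boundary with marked points
has two momenta which are not proportional. This holds for planar surfaces
with $p\in\K$, and in Section 3.1 for $m>\deg G_1$.

\begin{theorem}\label{diagram}
Every positive instanton carries a cubic 't Hooft diagram with $h$ handles and
$b$ boundaries, and all propagators of such a diagram are spacelike. Two
positive instantons which carry the same diagram with the same momenta are
isomorphic.
\end{theorem}

The main step is a comparison of two surfaces through the interval between
their points. We borrow this method from \cite{CTT}, where it is used in
pseudo-hyperbolic space.

\begin{lemma}\label{unique}
Let two positive instantons give the same flat surface $X$ and the same $du$.
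Let $B$ be the union of $\partial X$ and a finite set containing the vertices
of both. If $dv_1-dv_2=d\delta$ for a function $\delta$ on $X$ which vanishes
on $B$, then the instantons are isomorphic.
\end{lemma}

\begin{proof}
Call a path $\gamma:[0,1]\to X$ straight if $u$, continued along it, is an
affine function of the parameter. It may be constant, and it may pass through
vertices. The straight paths of bounded length $|\gamma|$ form a compact set.
Since the surfaces are spacelike and the edges are null,
\begin{equation}\label{short}
\Big|\int_\gamma dv_j\Big|\le|\gamma| ,
\end{equation}
and the inequality is strict unless $\gamma$ is constant or lies in
$\partial X$. Let $x^{(1)},x^{(2)}$ be the maps \eqref{dx} of the two
instantons, continued along $\gamma$ with $x^{(1)}-x^{(2)}=(0,\delta)$. Put
\begin{equation}
\Phi(\gamma)=-\big(x^{(1)}(\gamma(0))-x^{(2)}(\gamma(1))\big)^2
=\Big|\delta(\gamma(0))-\int_\gamma dv_2\Big|^2-|\gamma|^2 .
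\end{equation}
We will show that $\Phi\le0$. For constant paths this gives $\delta=0$.

If $\gamma$ meets $B$, the two maps agree at the meeting point, and
\eqref{short} on each half gives $\Phi\le0$. The same conclusion holds for
long paths. Indeed the deficit $|\gamma|-|\int_\gamma dv_2|$ is nonnegative
and superadditive. Fix a length greater than that of $\partial X$. A straight
path of this length with zero deficit would go all the way around a boundary
with $dx^{(2)}(\dot\gamma)$ constant, which our assumption excludes. By
compactness the deficit at this length has a positive lower bound. So it
exceeds $\max|\delta|$ for all sufficiently long paths.

Suppose that $\Phi>0$ somewhere. Choose a strictly subharmonic function $\psi$
on the first worldsheet, zero on its boundary. It is continuous on $X$. For
small $\epsilon>0$, the function $\Phi(\gamma)+\epsilon\psi(\gamma(0))$ attains
its maximum at a path with $\Phi>0$. This path avoids $B$, so its two ends can
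be moved freely.

Let $T_1,T_2\subset V$ be the tangent planes of the two surfaces at these
ends. Orthogonal projection $T_1\to T_2$ does not decrease lengths, because
$T_2^\perp$ is negative definite. Its singular value decomposition gives
orthonormal bases $e_j,e_j'$ with $e_j\cdot e_j'\ge1$. Move the ends along
geodesics of the induced metrics with velocities $e_j,e_j'$, and add the
second derivatives for $j=1,2$. The accelerations add up to the mean
curvatures, which vanish. What remains is
\begin{equation}
-2\sum_j(e_j-e_j')^2+\epsilon\Delta\psi
=4\sum_j(e_j\cdot e_j'-1)+\epsilon\Delta\psi>0 ,
\end{equation}
which is impossible at a maximum.

Thus $\delta=0$, and the induced conformal structures agree on $X\setminus B$.
An interior point of $B$ comes from a hole exactly when its punctured
neighbourhoods are annuli of finite modulus, so the holes agree as well. The
resulting conformal map between the interiors extends to the boundaries by
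reflection, and it preserves $P=-2\pi i\,\partial x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{diagram}]
Lemma \ref{flat} and the triangulation give the diagram. The momentum of a
propagator is the integral of $dx$ along a straight interior segment, so it is
spacelike by the strict form of \eqref{short}. The $u$-components of the
momenta fix the triangles, and the diagram says how to glue them. Two
instantons with the same diagram and momenta therefore have the same $(X,du)$.
The form $dv_1-dv_2$ has zero integral along every side, and vanishes along
the edges. So Lemma \ref{unique} applies.
\end{proof}

\section{Planar instantons and the amplituhedron}

From now on $\Sigma$ is planar and $p\in\K$, with $k$ defined by \eqref{wind}.

\begin{theorem}\label{planar}
Let $p\in\K$ and $\ell\ge0$.
\begin{enumerate}
\item[(a)] Every positive planar instanton with $\ell$ holes has degree
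$d=k+\ell-1$, and its loop momenta lie in $\A_\ell(p)$.
\item[(b)] For every $y\in\A_\ell(p)$ there is exactly one subset
$S\subset\{1,\dots,\ell\}$ and one positive planar instanton such that the
holes lie at the $y_a$ with $a\in S$, and the other $y_a$ lie on
$x(\Sigma^\circ)$.
\item[(c)] The loop momenta give a diffeomorphism
\begin{equation}
\M_{0,\ell+1}(p)\;\cong\;\A_\ell(p)\setminus\Delta(p).
\end{equation}
Here $\Delta(p)$, the locus where $S$ is a proper subset, is closed in
$\A_\ell(p)$ and is a finite union of immersed submanifolds of codimension at
least two.
\end{enumerate}
\end{theorem}

Part (a) is \eqref{degree} with $h=0$ and $q=k$. At one loop, (c) says that the
annuli fill out the one-loop amplituhedron, except for the two-dimensional
surface swept out by the disc instanton.

We argue by continuity. We first prove (a), then control the degenerations,
and then construct solutions from which to start.

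\subsection{Degree and embedding}

\begin{lemma}\label{count}
A planar instanton with $\ell$ holes, $p\in\K$ and $|g|,|\tg|\le1$ on $\Sigma$
is positive and has degree $k+\ell-1$. From $\sigma_i$ to $\sigma_{i+1}$ the
arguments of $g$ and $\tg$ increase by exactly $\alpha_i$ and $\beta_i$.
\end{lemma}

\begin{proof}
Since $g(\sigma_i)\ne g(\sigma_{i+1})$, the function $g$ is not constant. So
$|g|<1$ inside, and $\arg g$ increases along every boundary. It winds at least
once around each hole, and by \eqref{wind} at least $k-1$ times around the
marked boundary. The same reasoning applies to $\tg$, and gives
\begin{equation}
\deg g\ge k-1+\ell,\qquad\deg\tg\ge n-k-1+\ell .
\end{equation}
If $P$ has $Z$ zeros on $\hat\Sigma$, then by \eqref{weier}
\begin{equation}
\deg g+\deg\tg=\deg K(D)-Z=2\ell-2+n-Z .
\end{equation}
So $Z=0$ and all the inequalities are equalities.
\end{proof}

\begin{lemma}\label{graph}
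For a positive planar instanton with $p\in\K$, the map $u:X\to\overline\Omega$
is a homeomorphism. Two distinct points of $x(X)$ are spacelike separated if
at least one of them is not on the polygon.
\end{lemma}

\begin{proof}
In the complex structure of the flat surface, $u$ is a holomorphic function on
the disc $X$. It maps $\partial X$ bijectively onto the Jordan curve
$\partial\Omega$. The first claim follows from the argument principle.

Regard $v$ as a function on $\overline\Omega$. Cut the plane segment joining
the two points into finitely many pieces, each of which either has both ends
on $\partial\Omega$ or runs through $\Omega$ and avoids the vertices. By
\eqref{achronal} and \eqref{short}, $v$ changes across each piece by at most
its length. At least one piece is of the second kind, and there the inequality
is strict.
\end{proof}

These two lemmas prove (a). For $S\subset\{1,\dots,\ell\}$ let
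$U_S\subset\A_\ell$ be the set of $(p,y)$ for which an instanton as in (b)
exists, and write $U$ for $U_{\{1,\dots,\ell\}}$. Apply Lemma \ref{unique}
with $X=\overline\Omega$ and $B=\partial\Omega\cup\{u(y_1),\dots,u(y_\ell)\}$.
It shows that the $U_S$ are disjoint and that the instanton is unique. By
Theorem \ref{local}, $U$ is open and $U_S$ is an immersed submanifold of
codimension $2(\ell-|S|)$, both in $\A_\ell$ and at fixed $p$. It remains to
show that the $U_S$ cover $\A_\ell$.

\subsection{Degenerations}

\begin{lemma}\label{closed}
The closure of $U$ in $\A_\ell$ is contained in $\bigcup_SU_S$.
\end{lemma}

\begin{proof}
Take positive instantons $\Sigma_m$ whose momenta converge to
$(p,y)\in\A_\ell$. Along a subsequence the marked doubles converge to a stable
real curve \cite{Se}. Thus $\Sigma_m$ converges smoothly away from finitely
many pinched circles, and pinched arcs with ends on the boundary. Stability
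means the following. No arc cuts off a disc with no holes and at most one
marked point. Every circle encloses a hole, and a circle enclosing just one
hole is that hole's boundary.

The harmonic maps $x$ are uniformly bounded, with piecewise constant boundary
values. By reflection, a subsequence converges smoothly up to the boundary
away from the nodes and marked points. The limit is bounded and harmonic, with
$(\partial x)^2=0$.

Suppose that an arc is pinched. On a half disc centred at the node, the limit
has boundary values $c,c'$ taken from among the $x_i$ and $y_a$. So
\begin{equation}
x=c+\frac{c'-c}{\pi}\arg z+O(|z|).
\end{equation}
The double pole of $(\partial x)^2$ vanishes only if $(c-c')^2=0$. By
\eqref{ampl} and the definition of $\K$, the two ends of the arc belong either
to the same vertex of $X$ or to consecutive vertices of the polygon.

Represent the arc by a small semicircle about the node, and map it to the plane
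by the homeomorphism of Lemma \ref{graph}, for large $m$. In the first case
the image closes up to a Jordan curve in a small disc about $u(c)$. In the
second case it forms, together with one edge, a Jordan curve in a thin convex
neighbourhood of that edge. The limiting points $u(y_a)$ are distinct and lie
in the open set $\Omega$. So in both cases the curve encloses no hole and no
other edge. This contradicts stability.

Suppose next that a circle is pinched. The limit $x$ extends smoothly across
the node. A small circle about the node therefore has an image of small
diameter, which encloses at most one hole. So the pinched circle is the
boundary of a single hole $a$. At the node $u=u(y_a)$, and then $x=y_a$,
because $(x-y_a)^2\ge0$ in the limit by Lemma \ref{graph}.

The limit is thus a smooth planar surface on which some of the holes have
shrunk to interior points. On it $P=-2\pi i\,\partial x$ is an instanton with
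$|g|,|\tg|\le1$. By Lemma \ref{count} it is positive.
\end{proof}

\subsection{Discs}

\begin{lemma}\label{disc}
Every $p\in\K$ admits a positive instanton on the disc.
\end{lemma}

\begin{proof}
By Theorem \ref{local} and Lemma \ref{closed} with $\ell=0$, the set of such
$p$ is open and closed in $\K$. The carpenter's rule theorem \cite{CDR} says
that a simple plane polygon can be moved continuously to a convex one, keeping
the lengths of its edges and never decreasing the distance between two
vertices. Apply this motion to the $u(x_i)$ and hold the $v(x_i)$ fixed. The
edges stay null and the diagonals stay spacelike, so we remain in $\K$. We may
therefore assume that $\Omega$ is convex.

On the upper half plane put $P=\sum p_i\,dt/(t-\sigma_i)$. Then $P^2=0$ at the
critical points of
\begin{equation}
\sum_{i<j}2p_i\cdot p_j\log|\sigma_{ij}|
=\sum_{\rm diagonals}(x_i-x_j)^2
\log\left|\frac{\sigma_{i,j+1}\,\sigma_{i+1,j}}{\sigma_{ij}\,\sigma_{i+1,j+1}}\right| ,
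\end{equation}
where $\sigma_{ij}=\sigma_i-\sigma_j$. For ordered points the cross ratios lie
in $(0,1)$, and one of them tends to zero in any degeneration. So the function
has a maximum, as observed in \cite{GPV}.

To prove positivity we use the Rad\'o-Kneser-Choquet argument, in its form for
step functions \cite{SS}. Let $f$ be a nonzero real linear function of $u$.
By convexity, the nonzero numbers among the $f(p_i)$ change sign exactly twice
around the polygon. If there are $m$ of them, the form
$\sum f(p_i)\,dt/(t-\sigma_i)$ has $m-2$ zeros on the sphere. It has a real
zero between any two cyclically consecutive poles with residues of equal sign,
and this accounts for all of them. So no $f(u)$ has an interior critical
point, and the Jacobian of $u$ never vanishes. The Jacobian is positive,
because its integral is the area of $\Omega$. Hence $\omega\ne0$ in the
interior, and $g,\tg$ have no poles on $\Sigma$. They are bounded by $1$ by the
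maximum principle, and Lemma \ref{count} applies.
\end{proof}

\subsection{Opening holes}

\begin{lemma}\label{seed}
For every $\ell$, the set of $p\in\K$ which admit a positive planar instanton
with $\ell$ holes is dense.
\end{lemma}

\begin{proof}
Write the disc instanton of $p$ as
$\lambda(t)\otimes\tl(t)\,dt/\prod(t-\sigma_j)$, with
$\sigma_1<\dots<\sigma_n$ finite. Here $\lambda$ and $\tl$ are real polynomial
spinors of degrees $\kappa=k-1$ and $\kappa=n-k-1$ respectively. Say that a
real spinor turns forward if the argument of the ratio of its components
increases. By Lemma \ref{count}, the values of either spinor at
$\sigma_1,\dots,\sigma_n$ have the following open property:
\begin{equation}\label{turn}
\text{they turn forward by angles in $(0,\pi)$ whose sum exceeds $(\kappa-1)\pi$.}
\end{equation}

For small $\epsilon>0$ consider the real curve of genus $\ell$
\begin{equation}
s^2=z\prod_{a=1}^{\ell}\frac{z+a}{z+a+\epsilon}.
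\end{equation}
It has $\ell+1$ real ovals, lying over $[0,\infty]$ and over the intervals
$[-a-\epsilon,-a]$. They cut it into two halves of genus zero. Parametrize the
first oval by $t$, where $z=t^2$ and $t$ has the sign of $s$. Let $\Sigma$ be
the half for which $t$ increases along the boundary, with marked points at
$t=\sigma_i$. Let $e_a$ be the point over $z=-a-\epsilon$, and put
\begin{equation}
\LL={\mathcal O}\big((k-1)\infty+e_1+\dots+e_\ell\big).
\end{equation}
The bundles $\LL$ and $K(D)\otimes\LL^{-1}$ have degree $\kappa+\ell$, for the
two values of $\kappa$. Both are M\"obius bundles along each hole, so their
real sections vanish somewhere on each hole.

A nonzero real section of $\LL$ thus has at most $k-1$ zeros on the marked
boundary, and $h^0(\LL)\le k$. The functions $z^j$ with $2j<k$, and $sz^j$
with $2j+1<k$, are sections. As $\epsilon\to0$ their values at the marked
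points tend to those of $1,t,\dots,t^{k-1}$, so they form a basis. We can
therefore choose a real $\lambda^\epsilon$ whose values at the $\sigma_i$ tend
to those of $\lambda$. We can also choose real residues, tending to those of
$\tl(t)\,dt/\prod(t-\sigma_j)$, which satisfy \eqref{serre}. They belong to a
real section $\tl^\epsilon$ of $K(D)\otimes\LL^{-1}$. Then
$\lambda^\epsilon\otimes\tl^\epsilon$ is an instanton whose external momenta
tend to $p$. Both spinors satisfy \eqref{turn}, in the trivializations $1$ and
$dt/\prod(t-\sigma_j)$ along the marked boundary.

Let $\rho$ be either spinor and $f$ a generic real linear function on spinors.
By \eqref{turn}, $f(\rho)$ changes sign at least $\kappa-1$ times on the marked
boundary. It also vanishes on each hole. At most one of its $\kappa+\ell$
zeros is left, and nonreal zeros come in pairs. So $f(\rho)$ has no zeros in
$\Sigma^\circ$, and by Hurwitz's theorem this holds for every real $f\ne0$.
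The ratio of the components of $\rho$ therefore never has modulus $1$ in
$\Sigma^\circ$.

If the modulus were greater than $1$, then $\rho$ would turn backward along
the boundary. Between consecutive marked points it would either vanish or turn
by more than $\pi$. This would give $f(\rho)$ at least $n-1>\kappa$ zeros on
the marked boundary, which is too many. So $|g|,|\tg|<1$ in $\Sigma^\circ$, and
Lemma \ref{count} applies.
\end{proof}

\subsection{Proof of Theorem \ref{planar}}

Restrict $\A_\ell$ to a connected component of $\K$. We claim that it is then
connected. The set of $(p,u(y_1),\dots,u(y_\ell))$, with the $u(y_a)$ distinct
points of $\Omega$, is connected. Over each of its points the conditions
\eqref{ampl} on the $v(y_a)$ are convex. They have a solution, obtained by
placing all the $y_a$ on the disc instanton (Lemmas \ref{disc} and
\ref{graph}). The projection is open and has connected fibres, so the claim
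follows.

Let $\Delta$ be the union of the $U_S$ with $S$ a proper subset. It has
codimension at least two, so a generic path avoids it, and
$\A_\ell\setminus\Delta$ is still connected. In this space $U$ is open by
Theorem \ref{local}, closed by Lemma \ref{closed}, and nonempty by Lemma
\ref{seed}. Hence $U=\A_\ell\setminus\Delta$, which proves (b) and shows that
$\Delta$ is closed. At fixed $p$, the map in (c) is now a bijection, and it is
a local diffeomorphism by Theorem \ref{local}. \qed

\section{Conclusion}

In \cite{NV} the relation between open instantons and 't Hooft diagrams was a
match of topologies. For positive instantons we have shown that it extends to
the loop momenta and propagators, with any number of handles. In the planar
case the instantons reproduce the region which defines the all-loop integrand.
In particular the BCFW tiling of \cite{G2} becomes a tiling of their moduli
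space.

Lemma \ref{closed} also describes the ends of the planar moduli space. At
fixed $p\in\K$ a sequence of instantons can degenerate only if a hole shrinks,
or if one of the inverse propagators $(y_a-x_i)^2$, $(y_a-y_{a'})^2$ tends to
zero along a subsequence. The first possibility is the closed string tadpole
channel, and it occurs in codimension two. So every wall of the region of loop
momenta is the pole of a gauge theory propagator.

Two problems remain. With handles, Theorem \ref{diagram} shows that a diagram
with given momenta is carried by at most one positive instanton, but we have
not determined which momenta occur. The answer would be a candidate for a
non-planar amplituhedron. Second, we have not shown that any string measure
yields the gauge theory integrand on these spaces. The twistor strings of
\cite{W,B} contain conformal supergravity \cite{BW}, so their measures are not
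expected to do so without modification. Theorem \ref{planar} supplies the
change of variables needed to compare the two at any loop order.

\end{document}
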